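# Cluster tilting modules over Nakayama algebras: a complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $d\ge2$ we classify the $d$-cluster tilting modules over all Nakayama algebras, linear or cyclic, with arbitrary relations. They correspond to periodic sequences of $(d+1)$-angulated polygons evolving by an explicit rule. We list the Kupisch series that occur, count the modules over each algebra, and prove that their endomorphism algebras are derived equivalent.

## 1. Introduction

Fix a field $K$ and an integer $d\ge2$, and put $m=d-1$. A module $M$ over a finite-dimensional algebra is *$d$-cluster tilting* if
$$\operatorname{add}M=\{X:\operatorname{Ext}^i(M,X)=0,\ 1\le i\le m\}=\{X:\operatorname{Ext}^i(X,M)=0,\ 1\le i\le m\}.$$
We take such modules to be basic and count them up to isomorphism.

A *Kupisch series* is an $n$-periodic sequence $(l_a)_{a\in\mathbb Z}$ of positive integers with $l_{a+1}\ge l_a-1$. Its Nakayama algebra $A$ is the path algebra of the oriented cycle on $\mathbb Z/n$, modulo the path of length $l_a$ starting at $a$, for each $a$. The projective $P_a$ has length $l_a$. Linear Nakayama algebras are those with one entry $1$ per period.

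### Previous results

The question of which Nakayama algebras have a $d$-cluster tilting module has been answered in the following cases.

- Darpö and Iyama [DI, Theorem 5.1] treated the self-injective algebras, using rotation-invariant angulations and the Baur–Marsh polygon model [BM].
- Vaso [V1] treated linear algebras with homogeneous relations, and algebras of global dimension $d$. He also gave a test for any given representation-directed algebra, and constructed non-homogeneous families by gluing [V2, V3].
- Herschend, Kvamme and Vaso [HKV] treated all Nakayama algebras under the stronger $d\mathbb Z$-cluster tilting condition. Xing [X] extended this to higher Nakayama algebras.

Rundsveen and Vaso [RV, §1.2] note that a classification for general Nakayama algebras is lacking. We give one here.

Bin, Han and Hu [BHH] study higher cluster tilting in locally finite triangulated categories, which include the stable categories of self-injective Nakayama algebras. We claim no novelty in the self-injective case.

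### The idea

To classify concave Nakayama algebras that are higher Auslander algebras, Ringel [R] attaches to each projective a finite homological memory, its characteristic sequence. The memory is *rotated* where the Kupisch series is constant, *gains an entry* at an ascent, and *loses one* at a descent. We use this scheme with a different memory: a $(d+1)$-angulation with $l_a$ cells.

### Results

Let $\Pi_l$ be a convex polygon with vertices $0,1,\dots,ml+1$ in counterclockwise order. A *chord* is a pair $[p,q]$ of vertices with $q-p>1$ and $q-p\equiv1\pmod m$. The side $[0,ml+1]$ is the *root*, and the other chords are *diagonals*. A *dissection* is a set of pairwise noncrossing diagonals.

Consecutive vertices of a cell of a dissection, listed in increasing order, differ by $1$ modulo $m$. Hence each cell has $mc+2$ vertices for some $c\ge1$, and the diagonals inside it are those of a copy of $\Pi_c$. Call the cell a *hole* if $c\ge2$. The maximal dissections are those without holes. We call them *angulations*; they have $l$ cells, all $(d+1)$-gons.

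We use two operations on dissections of $\Pi_l$.

- $\rho$ subtracts $m$ from every vertex label, modulo $ml+2$.
- $U$ attaches a $(d+1)$-gon along the root. That is, $UT=T\cup\{[0,ml+1]\}$, a dissection of $\Pi_{l+1}$.

The equation $T'=U^{-1}T$ means $T=UT'$.

**Theorem A.** *The $d$-cluster tilting $A$-modules correspond bijectively to the $n$-periodic sequences of angulations $T_a$ of $\Pi_{l_a}$ satisfying*
$$T_{a+1}=U^{\,l_{a+1}-l_a}\rho\,T_a.\tag{1}$$
*The module corresponding to $(T_a)$ is*
$$A\oplus\bigoplus_{a\in\mathbb Z/n}\ \bigoplus_{[0,mj+1]\in T_a}P_a/\operatorname{rad}^jP_a .$$

We deduce three further results.

- **Theorem B** (§5) lists all Kupisch series that admit a $d$-cluster tilting module.
- **Theorem C** (§6) gives the exact number of these modules over any Nakayama algebra.
- **Theorem D** (§7) shows that their endomorphism algebras are derived equivalent. Iyama [I, 5.3.3] proved this for $d=2$ over arbitrary algebras; we prove it for every $d$ over Nakayama algebras.

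Besides standard facts on Nakayama algebras and tilting modules, we use one result of Iyama [I, Theorem 2.5.1]:

**(AR)** If $M$ is $d$-cluster tilting, then $\tau_d=\tau\Omega^{m}$ induces a bijection from the nonprojective to the noninjective indecomposable summands of $M$.

## 2. Intervals and extensions

Put $f(a)=a+l_a$, a nondecreasing function. An *interval* is a pair $(x,y)$ of integers with $x<y\le f(x)$. It defines the module $M(x,y)=P_x/\operatorname{rad}^{y-x}P_x$. This identifies the indecomposable modules with the intervals modulo the shift by $(n,n)$.

The interval $(x,y)$ is projective if and only if $y=f(x)$, and injective if and only if $y>f(x-1)$. If it is not projective, then $\tau M(x,y)=M(x+1,y+1)$.

For an interval $X=(x_0,x_1)$, define a nondecreasing sequence by $x_{i+2}=f(x_i)$. We use the same convention for $Z=(z_0,z_1)$. For $i\ge1$ write
$$Z\to_iX\quad\Longleftrightarrow\quad z_{i-1}<x_0\le z_i<x_1\le z_{i+1}.$$
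This relation forces $Z$ to be nonprojective, since otherwise $z_{2j-1}=z_{2j}$ for all $j\ge1$. It forces $X$ to be noninjective, since $x_1\le f(z_{i-1})\le f(x_0-1)$.

**Lemma 1.** *$\operatorname{Ext}^i(M(Z),M(X))\ne0$ if and only if $Z\to_iX'$ for some shift $X'$ of $X$.*

*Proof.* The paths of length $z_{j+1}-z_j$ give a projective resolution $\cdots\to P_{z_1}\to P_{z_0}$ of $M(Z)$, not necessarily minimal. Applying $\operatorname{Hom}(-,M(X))$ gives a direct sum of complexes indexed by the shifts $(u,v)$ of $X$.

The summand for $(u,v)$ is $K$ in the degrees $j$ with $u\le z_j<v$, and zero elsewhere. Each differential between nonzero terms is an isomorphism. So this summand has cohomology in degree $i$ exactly when $u\le z_i<v$, $z_{i-1}<u$ and $z_{i+1}\ge v$. ∎

Call a set $\mathcal C$ of intervals *rigid* if there is no relation $Z\to_iX$ with $Z,X\in\mathcal C$ and $1\le i\le m$. We do not assume that $\mathcal C$ is shift-invariant. Put $\sigma Z=(z_m+1,z_{m+1}+1)$.

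**Lemma 2.** *Let $\mathcal C$ be rigid and contain all projective intervals, and let $Z\in\mathcal C$ be nonprojective.*

*(a) We have $z_0<\dots<z_{m+2}$, so $\tau_dM(Z)=M(\sigma Z)$. Moreover,*
$$z_j<w\iff z_{j+2}<f(w)\qquad(0\le j<m,\ w\in\mathbb Z).\tag{2}$$

*(b) Let $X$ be any interval and $1\le i\le m$. Any four consecutive inequalities in the chain*
$$z_{i-1}<x_0\le z_i<x_1\le\dots\le z_{m+1}<x_{m+2-i}\tag{3}$$
*imply the whole chain. In particular, $Z\to_iX$ if and only if $X\to_{d-i}\sigma Z$.*

*Proof.* (a) We have $z_0<z_1<z_2$. Suppose $j<m$ and $z_j<z_{j+1}<z_{j+2}$. If $f(z_j+1)=f(z_j)$, then $Z\to_{j+1}(z_j+1,f(z_j+1))$, contradicting rigidity. So $f(z_j+1)>f(z_j)$. This gives (2) for $j$, and also $z_{j+3}>z_{j+2}$. Now use induction.

(b) By (2), each inequality in (3) is equivalent to the one four places later, whenever there is one. The first four say $Z\to_iX$, and the last four say $X\to_{d-i}\sigma Z$. ∎

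## 3. Flows

A *flow* is a sequence $(T_a)_{a\in\mathbb Z}$ of dissections of the polygons $\Pi_{l_a}$ satisfying (1). It need not be periodic, and it may have holes.

Each step of a flow relabels the polygon and attaches or removes $(d+1)$-gonal cells. It therefore carries the holes of $T_a$ bijectively to those of $T_{a+1}$, preserving the cyclic order of their vertices. Transporting diagonals along these bijections gives the following.

**(H)** If $T$ is a flow, every dissection $T_0'\supseteq T_0$ extends to a flow $T'$ with $T'_a\supseteq T_a$ for all $a$.

Now add $ma$ to the labels of $\Pi_{l_a}$, and call the result $\Pi^a$. Its vertices are $ma,\dots,mf(a)+1$. Put
$$\langle x,y;r\rangle=[mx+r,\ my+r+1].$$
Note that $\langle x,y;m\rangle=\langle x+1,y+1;0\rangle$. Every chord of $\Pi^a$ is uniquely of the form $\langle x,y;r\rangle$ with
$$0\le r<m,\qquad a\le x<y\le f(a),\qquad y<f(a)\text{ if }r>0.$$
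We call $r$ its *level*. Let $\overline T_a$ be $T_a$ together with the root $\langle a,f(a);0\rangle$.

In these labels, $\rho$ renames the vertex $ma+r$ as $mf(a)+2+r$ for $0\le r<m$, and keeps all other labels. So it acts on diagonals by
$$t_a\langle x,y;r\rangle=\begin{cases}\langle x,y;r\rangle&\text{if }x>a,\\ \langle y,f(a);r+1\rangle&\text{if }x=a.\end{cases}$$
In the second case we say that the diagonal is *moved*. Equation (1) becomes
$$\overline T_{a+1}=t_a(T_a)\ \cup\ \{\langle a+1,y;0\rangle: f(a)<y\le f(a+1)\}.\tag{4}$$
This includes the case $l_{a+1}=l_a-1$, where the second set is empty and the root of $\Pi^{a+1}$ must belong to $t_a(T_a)$.

Call the chords in the second set *new*. As $a$ varies, they are exactly the chords $\langle X;0\rangle$ with $X$ injective.

For a flow $T$, put
$$\mathcal C(T)=\{X:\langle X;0\rangle\in\overline T_a\text{ for some }a\}.$$
For a set $\mathcal C$ of intervals, put
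$$\begin{aligned}\overline T_a(\mathcal C)={}&\{\langle u,v;0\rangle:(u,v)\in\mathcal C,\ a\le u,\ v\le f(a)\}\\ &\cup\{\langle z_r,z_{r+1};r\rangle: Z\in\mathcal C\text{ nonprojective},\ 0<r<m,\ z_{r-1}<a\le z_r\}.\end{aligned}\tag{5}$$

**Lemma 3.** *Let $T$ be a flow and $\mathcal C=\mathcal C(T)$.*

*(a) $\overline T_a=\overline T_a(\mathcal C)$ for all $a$. In particular, $\mathcal C$ determines $T$.*

*(b) $\mathcal C$ contains all projective and injective intervals. If $Z\in\mathcal C$ is nonprojective, then $\sigma Z\in\mathcal C$. Every noninjective member of $\mathcal C$ has this form.*

*(c) Let $T'$ be a flow, $Z\in\mathcal C$ and $X\in\mathcal C(T')$. Suppose $Z\to_iX$ with $1\le i\le m$. For $a=z_{i-1}$ there are $[p,q]\in T_a$ and $[p',q']\in T'_a$ with*
$$p<p'<q<q',\qquad p'-p\equiv q'-q\equiv1-i\pmod m.$$
*In particular, $\mathcal C$ is rigid.*

*Proof.* By (4), a chord $\langle x,y;r\rangle\in\overline T_a$ stays in the flow until time $x$. At that time it is either the root or is moved.

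The new chords and the images of moved diagonals in $\overline T_{a+1}$ have right end greater than $mf(a)+1$. Hence a chord of $\overline T_{a+1}$ that lies in $\Pi^a$ already belongs to $\overline T_a$.

Thus a chord that occurs in the flow occurs in every $\overline T_a$ for which it lies in $\Pi^a$. At the first such time, it is new or is the image of a moved diagonal. In particular, (a) holds for chords of level $0$.

Let $Z\in\mathcal C$ be nonprojective. Then $\langle Z;0\rangle$ is moved at time $z_0$. Chords of positive level are never roots, so induction gives
$$\langle z_r,z_{r+1};r\rangle\in\overline T_a\qquad(1\le r\le m,\ z_{r-1}<a\le z_r).$$
This proves $\overline T_a(\mathcal C)\subseteq\overline T_a$. The case $r=m$ gives $\sigma Z\in\mathcal C$.

Conversely, a chord $\langle x,y;r\rangle\in\overline T_a$ of positive level is not new. It is therefore the image of a diagonal $\langle w,x;r-1\rangle\in T_w$, with $w<a$ and $y=f(w)$. By induction on $r$, it has the form in (5). This proves (a).

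If $X\in\mathcal C$ is noninjective, then $\langle X;0\rangle$ is not new either. It is the image of a moved diagonal of level $m-1$, so $X=\sigma Z$ for a nonprojective $Z\in\mathcal C$. The roots and the new chords supply the projectives and injectives. This proves (b).

For (c), take $[p,q]=\langle z_{i-1},z_i;i-1\rangle$ and $[p',q']=\langle X;0\rangle$. They lie in $\overline T_a$ and $\overline T'_a$ by (a). The inequalities follow from $Z\to_iX$, and the congruences are clear. Since the chords cross, neither is the root. Taking $T'=T$ proves rigidity. ∎

**Lemma 4.** *Let $\mathcal C$ be rigid and contain all projective intervals.*

*(a) $\overline T_a(\mathcal C)$ is a noncrossing set of chords of $\Pi^a$ containing the root.*

*(b) If a chord $\langle X;0\rangle$ of $\Pi^a$ crosses a member of $\overline T_a(\mathcal C)$, then $Z\to_iX$ or $X\to_iZ$ for some $Z\in\mathcal C$ and $1\le i\le m$.*

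*Proof.* The members of the second set in (5) are chords of $\Pi^a$. Indeed $z_r<z_{r+1}$, and $z_{r-1}<a$ implies $z_{r+1}<f(a)$ by (2).

We prove the remaining assertions together. Consider crossing chords $\langle z_r,z_{r+1};r\rangle$ and $\langle x_s,x_{s+1};s\rangle$ of $\Pi^a$, where any chord of positive level comes from a nonprojective member of $\mathcal C$ as in (5). Name them so that $r\ge s$, and so that the first has the smaller left end if $r=s$. It suffices to prove $Z\to_iX$ for some $1\le i\le m$.

If the first chord has the smaller left end, the crossing gives
$$z_r<x_s\le z_{r+1}<x_{s+1}.$$
Also $x_{s+1}\le f(a)\le z_{r+2}$. For $r=0$ these inequalities say $Z\to_1X$. For $r>0$ they are four consecutive inequalities of (3) with $i=r-s+1$, and Lemma 2 applies.

Otherwise $r>s$, and the crossing gives
$$x_s\le z_r<x_{s+1}\le z_{r+1}.$$
Also $z_{r+1}<f(a)\le x_{s+2}$. These are four consecutive inequalities of (3) with $i=r-s$, and Lemma 2 applies again. ∎

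## 4. Proof of Theorem A

**From angulations to modules.** Let $T$ be a periodic flow of angulations. By Lemma 3, $\mathcal C=\mathcal C(T)$ is rigid and contains the projectives. It is shift-invariant, and it represents the summands of the module $M$ displayed in Theorem A. By Lemma 1, $\operatorname{Ext}^i(M,M)=0$ for $1\le i\le m$.

Let $X\notin\mathcal C$ be an interval. The chord $\langle X;0\rangle$ of $\Pi^{x_0}$ is not in $\overline T_{x_0}$, so it crosses a diagonal of this angulation. By Lemma 4(b), one of the following holds for some $1\le i\le m$.

- $Z\to_iX$ with $Z\in\mathcal C$. Then $Z$ is nonprojective and $\sigma Z\in\mathcal C$. Lemma 2 gives $X\to_{d-i}\sigma Z$.
- $X\to_iY$ with $Y\in\mathcal C$. Then $Y$ is noninjective, so $Y=\sigma Z$ with $Z\in\mathcal C$ nonprojective. Lemma 2 gives $Z\to_{d-i}X$.

In both cases $M(X)$ lies in neither perpendicular category of $M$. So $M$ is $d$-cluster tilting. By Lemma 3(a), different flows give different modules.

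**From modules to angulations.** Let $M$ be $d$-cluster tilting, and let $\mathcal C$ be the set of all intervals representing its summands. It is rigid and contains all projective and injective intervals. By (AR) and Lemma 2(a), $\sigma$ maps its nonprojective members onto its noninjective members.

By Lemma 4, $\overline T_a:=\overline T_a(\mathcal C)$ defines a periodic sequence of dissections. We verify (4).

*The inclusion $\supseteq$.* The new chords and the unmoved diagonals of $T_a$ lie in $\overline T_{a+1}$ directly by (5). A moved diagonal is $\langle z_r,z_{r+1};r\rangle$ with $z_r=a$ and $Z\in\mathcal C$ nonprojective. Its image is $\langle z_{r+1},z_{r+2};r+1\rangle$.

If $r+1<m$, this image lies in the second set of (5) for $a+1$. If $r+1=m$, it equals $\langle\sigma Z;0\rangle$. It then lies in the first set, since (2) gives $z_{m+1}<f(a+1)$.

*The inclusion $\subseteq$.* A chord $\langle z_r,z_{r+1};r\rangle\in\overline T_{a+1}$ of positive level is an unmoved diagonal of $T_a$ if $z_{r-1}<a$. If $z_{r-1}=a$, it is the image of $\langle z_{r-1},z_r;r-1\rangle\in T_a$.

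Now let $\langle u,v;0\rangle\in\overline T_{a+1}$. If $v\le f(a)$, it is an unmoved diagonal of $T_a$. If $v>f(a)$ and $u=a+1$, it is new. In the remaining case $v\le f(a+1)\le f(u-1)$, so $(u,v)$ is noninjective and equals some $\sigma Z$. Then
$$f(a)\le z_{m+1}=f(z_{m-1})<f(a+1).$$
The first inequality and (2) give $a\le z_{m-1}$, and the second gives $z_{m-1}\le a$. So our chord is the image of $\langle z_{m-1},z_m;m-1\rangle\in T_a$.

Thus $T$ is a flow, and $\mathcal C(T)=\mathcal C$ by (5).

Suppose $T$ has a hole. By (H) there is a strictly larger flow $T'$. By Lemma 3, $\mathcal C(T')$ is rigid and strictly contains $\mathcal C$. Take $X\in\mathcal C(T')\setminus\mathcal C$. Since $\mathcal C$ is shift-invariant, Lemma 1 gives $\operatorname{Ext}^i(M,M(X))=0$ for $1\le i\le m$. But $M(X)\notin\operatorname{add}M$, a contradiction. Hence every $T_a$ is an angulation. ∎

## 5. The list of algebras

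We return to the labels of §1. For a constant Kupisch series, Theorem A reduces to $\rho^nT_0=T_0$, the condition of Darpö and Iyama.

Every nonconstant series has a unique cyclic expression
$$h_1^{k_1}h_2^{k_2}\cdots h_s^{k_s},\qquad h_{i+1}=h_i\pm1,\tag{6}$$
where exponents denote repetition, $k_i\ge0$, and $k_i=0$ is allowed only if $h_{i-1}<h_i<h_{i+1}$. To obtain it, insert the values skipped at each ascent with exponent zero. Conversely, every such expression with positive $h_i$ is a Kupisch series.

Consider oriented angulated polygons without a root. An *ear* of such a polygon with at least two cells is a cell with $d$ sides on the boundary. Its remaining side is its *base*.

An *ear move* between two polygons identifies one of them with the other minus an ear. The move marks a side of each polygon. In the smaller it marks the base. In the larger it marks the last boundary side of the ear in counterclockwise order.

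An *ear cycle* is a cyclic sequence $R_1,\dots,R_s$ of angulated polygons, with an ear move between each consecutive pair. Let $h_i$ be the number of cells of $R_i$. Let $\delta_i$ be the number of counterclockwise steps from the side of $R_i$ marked by the incoming move to the side marked by the outgoing move.

**Theorem B.** *The series (6) admits a $d$-cluster tilting module if and only if there is an ear cycle with cell numbers $h_i$ such that*
$$mk_i\equiv\delta_i\pmod{mh_i+2}\qquad\text{for all }i.\tag{7}$$
*If $d$ is even, every ear cycle occurs, and it determines each $k_i$ modulo $mh_i+2$. If $d$ is odd, exactly the ear cycles with all $\delta_i$ even occur, and each determines $k_i$ modulo $(mh_i+2)/2$. Within these residue classes the exponents in (6) can be chosen independently.*

*Proof.* A periodic solution of (1) amounts to a cyclic sequence of angulations $S_i$ of $\Pi_{h_i}$ with
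$$S_{i+1}=U^{h_{i+1}-h_i}\rho^{k_i}S_i.$$
The operation $\rho^{k_i}$ keeps the unrooted polygon and advances the root by $mk_i$ sides. An application of $U^{\pm1}$ is precisely an ear move whose marked sides are the roots. Forgetting the roots therefore identifies the solutions with the ear cycles satisfying (7). The remaining assertions follow from $\gcd(m,mh_i+2)=\gcd(m,2)$. ∎

Thus all the algebras are produced by attaching and removing ears along a closed route and reading off the exponents. The linear ones come from routes that pass once through the single cell.

**Example 1.** Consider the homogeneous linear series $l^k,l-1,\dots,1$ with $l\ge3$. Let $\varnothing$ be the angulation of $\Pi_1$. Equation (1) becomes
$$\rho^kU^{l-1}\varnothing=(U\rho^{-1})^{l-1}\varnothing.$$
The two sides are fans with apices $-mk$ and $-d$. So the condition is $mk\equiv d\pmod{ml+2}$, which recovers [V1, Theorem 2] for $l\ge3$.

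**Example 2.** Consider $2^p3^q2^r1$ with $p\ge0$ and $q,r\ge1$. Let $\bar p\in\{0,\dots,d-1\}$ be the residue of $p$ modulo $d$. At the first entry $3$, the angulation is $\{[\bar p,\bar p+d],[0,2d-1]\}$. One of its two ears must be removed at the next descent. So a $d$-cluster tilting module exists exactly in these two cases:

- $mq\equiv0\pmod{3d-1}$ and $r\equiv-p\pmod d$;
- $mq\equiv d+\bar p\pmod{3d-1}$ and $r\equiv p+1\pmod d$.

## 6. The number of cluster tilting modules

Define partial maps $\varphi_a$ on dissections $S$ of $\Pi_{l_a}$.

- If $l_{a+1}\ge l_a$, put $\varphi_a(S)=U^{l_{a+1}-l_a}\rho S$.
- If $l_{a+1}=l_a-1$, let $\beta=[0,ml_{a+1}+1]$. If a diagonal of $\rho S$ crosses $\beta$, leave $\varphi_a(S)$ undefined. Otherwise put $\varphi_a(S)=\rho S\setminus\{\beta\}$, a dissection of $\Pi_{l_{a+1}}$.

Put $\Phi=\varphi_{n-1}\cdots\varphi_0$ and $E=\Phi^{l_0}(\varnothing)$. Computing $E$ takes at most $nl_0$ steps and involves no choices.

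**Theorem C.** *If $E$ is undefined, $A$ has no $d$-cluster tilting module. If $E$ is an angulation, $A$ has exactly one.*

*Otherwise $E$ has exactly one hole $H$, with $mc+2$ vertices say, and $\Phi$ induces a rotation $\theta$ of $H$, of order $e$ say. The $d$-cluster tilting modules then correspond bijectively to the $\theta$-invariant angulations of $H$. Their number is*
$$\begin{cases}\dfrac1{mc+1}\dbinom{dc}{c}&\text{if }e=1,\\[2ex] \dbinom{dc/2}{c/2}&\text{if }e=2\text{ and }c\text{ is even},\\[2ex] \dbinom{(dc+1)/e-1}{(c-1)/e}&\text{if }e\ge2\text{ and }e\mid\gcd(d+1,c-1),\\[2ex] 0&\text{otherwise.}\end{cases}$$

*Proof.* The number of diagonals minus $l_a$ is unchanged by each step, except that it increases by one at a descent with $\beta\notin\rho S$. The exception cannot occur along a fixed point of $\Phi$. So the fixed points of $\Phi$ are exactly the initial terms of periodic flows. By Theorem A, we must find the angulations fixed by $\Phi$.

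If $S\subseteq S'$ and $\Phi(S')$ is defined, then $\Phi(S)$ is defined and contained in $\Phi(S')$. Hence, if a fixed point exists, $E$ is defined and is contained in it. When $E$ is defined, the dissections $\Phi^j(\varnothing)$, $0\le j\le l_0$, increase and have at most $l_0-1$ diagonals. So $\Phi(E)=E$. This proves the first two assertions.

Let $(E_a)$ be the periodic flow through $E$. Let $E'_a\subseteq E_a$ consist of the diagonals that do not separate two holes of $E_a$. A step of the flow preserves this property, and a diagonal added by $U$ has no hole on one side. Thus $\varphi_a(E'_a)\subseteq E'_{a+1}$, and so $E=\Phi^{l_0}(\varnothing)\subseteq E'_0$. Therefore $E$ has at most one hole.

Transport over one period maps this hole $H$ to itself, preserving the cyclic order. So it is a rotation $\theta$. For an angulation $R$ of $H$ we have $\Phi(E\cup R)=E\cup\theta R$, which proves the bijection.

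The count of invariant angulations is classical (compare [EF]); we recall it. Let $F_j$ be the number of angulations of $\Pi_j$, with $F_0=1$. The series $B=\sum F_jx^j$ satisfies $B=1+xB^d$, so Lagrange inversion gives
$$[x^j]B^b=\frac b{dj+b}\binom{dj+b}j.$$
This settles $e=1$. For $e\ge2$, draw $H$ as a regular polygon and consider its centre.

If the centre lies on a diagonal, then $e=2$ and $c$ is even. Choosing this diameter and an angulation of one half gives $(mc/2+1)F_{c/2}=\binom{dc/2}{c/2}$ possibilities.

Otherwise the centre lies inside an invariant cell, and the other cells are permuted freely. So $b=(d+1)/e$ and $j=(c-1)/e$ are integers. An invariant angulation with a marked vertex of its central cell is specified by that vertex and by $b$ possibly empty angulations with $j$ cells in total. Since $mc+2=e(mj+b)$, the number of invariant angulations is
$$\frac{mc+2}{d+1}[x^j]B^b=\binom{dj+b-1}{j}.\qquad∎$$

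**Example 3.** For the cyclic series $l^p(l+1)^q$ with $l\ge2$ and $q=m(l+1)+2$, we have $\Phi=\rho^p$. Taking $p=ml+2$ gives a non-self-injective algebra with exactly $\frac1{ml+1}\binom{dl}l$ $d$-cluster tilting modules. By contrast, a non-self-injective Nakayama algebra has at most one $d\mathbb Z$-cluster tilting module [HKV].

For a small case, take $d=2$ and $(l_0,\dots,l_6)=(2,2,3,3,3,3,3)$. There are two modules. Their nonprojective summands are $(2,4)$ and $(5,6)$, together with either $(0,1),(2,3),(4,6)$ or $(1,2),(3,4),(5,7)$.

## 7. Derived equivalence

**Theorem D.** *Any two $d$-cluster tilting modules over a Nakayama algebra have derived equivalent endomorphism algebras. In particular, they have the same number of indecomposable summands.*

The following lemma is the tilting argument of Iyama [I, §5.3].

**Lemma 5.** *If $M,N$ are $d$-cluster tilting and $\operatorname{Ext}^i(M,N)=0$ for $1\le i<m$, then $\operatorname{End}M$ and $\operatorname{End}N$ are derived equivalent.*

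*Proof.* A right $\operatorname{add}M$-approximation gives an exact sequence $0\to M_1\to M_0\to N\to0$. The long exact sequence shows $\operatorname{Ext}^i(M,M_1)=0$ for $1\le i\le m$, so $M_1\in\operatorname{add}M$. Dually, there is an exact sequence $0\to M\to N^0\to N^1\to0$ with $N^0,N^1\in\operatorname{add}N$.

Both sequences stay exact under $\operatorname{Hom}(M,-)$, which is fully faithful because $M$ is a generator. Put $W=\operatorname{Hom}(M,N)$. The first sequence shows that $W$ has projective dimension at most one over $\operatorname{End}M$. It also shows that $\operatorname{Ext}^1(W,W)$ embeds in $\operatorname{Ext}^1(N,N)=0$. The second gives a coresolution of $\operatorname{End}M$ by $\operatorname{add}W$. So $W$ is a tilting module with endomorphism algebra $\operatorname{End}N$. ∎

*Proof of Theorem D.* By Theorem C we may assume that the modules correspond to the $\theta$-invariant angulations of a hole $H$.

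Given such an angulation $R$ and a $\theta$-invariant subset $S\subseteq R$, define a *mutation* $R'$ as follows. Keep $S$. Inside each cell of $S$, move both ends of every diagonal of $R$ one vertex counterclockwise along that cell. Then $R'$ is again a $\theta$-invariant angulation.

*Step 1: mutation preserves the derived equivalence class.* Let $T,T'$ be the flows through $E\cup R$ and $E\cup R'$, and let $M,N$ be their modules. Both flows contain the flow $(S_a)$ through $E\cup S$. By transport of holes, each $T'_a$ arises from $T_a$ by the same rotation inside the cells of $S_a$.

Suppose $\operatorname{Ext}^i(M,N)\ne0$ with $1\le i\le m$. Lemmas 1 and 3(c) give $[p,q]\in T_a$ and $[p',q']\in T'_a$ with
$$p<p'<q<q',\qquad p'-p\equiv q'-q\equiv1-i\pmod m.$$
These diagonals cross, so they lie inside one cell of $S_a$. Let $p'',q''$ be the predecessors of $p',q'$ in that cell. Then $[p'',q'']\in T_a$ and $p\le p''<q\le q''$.

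Since $T_a$ is noncrossing, $p''=p$ or $q''=q$. Consecutive vertices of a cell differ by $1$ modulo $m$, so $1-i\equiv1\pmod m$. Hence $i=m$, and Lemma 5 applies.

*Step 2: mutations connect all invariant angulations.* We prove this for every polygon $\Pi_c$ and every rotation $\theta$, by induction on $c$. The case $c=1$ is trivial.

Mutation with $S=\varnothing$ rotates the whole angulation by one vertex. For $c\ge2$ we may therefore assume that the two given angulations share an ear. If $c=2$, they are then equal. If $c\ge3$, they share the whole $\theta$-orbit of that ear. Removing this orbit leaves two invariant angulations of a smaller polygon, on which $\theta$ acts as a rotation.

By induction these are connected by mutations. Adding the bases of the removed ears to each set $S$ lifts the mutations to the original polygon.

Steps 1 and 2 give the derived equivalence. The number of indecomposable summands of $M$ is the rank of the Grothendieck group of $\operatorname{End}M$, which is a derived invariant. ∎
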